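\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\NP}{\cc{NP}}
\newcommand{\St}{\cc{S_2P}}
\newcommand{\Ot}{\cc{O_2P}}
\newcommand{\Stt}{\cc{S_2TIME}}
\newcommand{\Ott}{\cc{O_2TIME}}
\newcommand{\IT}[1]{\cc{I}_{#1}\cc{TIME}}
\newcommand{\ZT}{\cc{ZPTIME}^{\NP}}
\newcommand{\ZPPNP}{\cc{ZPP}^{\NP}}
\newcommand{\Int}[1]{\Sigma_{#1}\cc{P}\cap\Pi_{#1}\cc{P}}
\newcommand{\J}{\mathcal{J}}

\title{Semantic Classes in the Polynomial Hierarchy:\\ Relativized Collapses of Time Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajulapalli, Li and Volkovich obtained an advice-free time hierarchy for oblivious symmetric time. They asked about hierarchies for other semantic classes with fixed-polynomial circuit lower bounds, such as $\St$ and $\ZPPNP$. We show that relativizing methods cannot extend their theorem to these classes. Each of the following holds relative to some oracle:
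\begin{itemize}
\item For any given $d\ge2$, the class $\Int{d}$ collapses to its linear-time fragment. The collapse extends to any time bound whose iterates are all subexponential.
\item For any given $k$, there is a polynomially bounded, time-constructible $t$ such that $\ZT[t^k]=\ZT[t]$.
\item $\ZPPNP$ has no Turing-complete language, and $\NP\not\subseteq\cc{P/poly}$.
\item For any given $1\le c<3/2$, there is a time-constructible $t$ such that $\Stt[t^c]=\Stt[t]$.
\item Some sparse language in $\cc{coNP}$ lies outside $\Ot$.
\end{itemize}
The last item gives a relativized negative answer to another of their questions, and to a question of Goldreich and Meir. The proofs use random restrictions to replace the exponentially large witnesses of alternating machines by small sets of oracle positions.
\end{abstract}

\section{Introduction}

Does more time always buy more computational power? For deterministic and nondeterministic machines, diagonalization shows that it does. For \emph{semantic} classes, whose machines must keep a promise on every input, the question has resisted attack for decades. A diagonalizing machine has to simulate machines that may break the promise, and it then breaks the promise itself.

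Gajulapalli, Li and Volkovich \cite{GLV} avoided this obstacle for the oblivious class $\Ot$. They diagonalize against small circuits, using the Range Avoidance algorithm of \cite{CHR24,Li24}. Since $\St$, $\ZPPNP$ and $\Int{2}$ can all run that algorithm, one may hope for similar theorems about them. We show that any such theorem needs a non-relativizing idea.

\subsection{Background}

\subsubsection{Semantic Classes at the Second Level}
The classes of interest form the chain
\[
\Ot\subseteq\St\subseteq\ZPPNP\subseteq\Int{2},
\]
where the middle inclusion is due to Cai \cite{Cai07}. For every fixed $k$, none of them has circuits of size $n^k$ \cite{GLV,Cai07,KW98,Kan82}. None of them is known to have a complete language.

\subsubsection{Hierarchies via Circuit Size}
An $\Ott[t]$ language has circuits of size about $t$, so a circuit lower bound separates two $\Ott$ classes. For the larger classes the same reasoning applies if $\NP\subseteq\cc{P/poly}$. Accordingly, \cite{GLV} ask what can be said about hierarchies for $\St$ and $\ZPPNP$ when $\NP\not\subseteq\cc{P/poly}$.

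\subsubsection{Sparsity}
Sparse $\NP$ languages have input-oblivious proofs \cite{FSW09,GM15}. Goldreich and Meir \cite{GM15} ask whether every sparse $\cc{coNP}$ language is in $\cc{coONP}$, a subclass of $\Ot$. Similarly, \cite{GLV} ask whether every sparse $\St$ language is in $\Ot$, and prove this for languages contained in a sparse set in $\cc{P}$.

\subsection{Previous Results}

Most semantic classes have a time hierarchy once a bit of advice is allowed \cite{Bar02,FS04,vMP07}. Without advice, the general method is padding, as in Karpinski and Verbeek \cite{KV87}. It separates two time bounds when some iterate of the gap between them is exponential.

The relativized limits we know of concern the first level of the polynomial hierarchy. Fortnow and Sipser \cite{FS89} announced an oracle collapsing $\cc{BPP}$ to linear time and later retracted it. Rettinger and Verbeek \cite{RV01} obtained such a collapse for truth-table oracle access. There are also oracles relative to which $\NP\cap\cc{coNP}$ has no complete language \cite{Sip82,HJV93}.

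At the first level, an accepting computation is preserved by fixing a few oracle bits. This fails at the second level, where one witness can constrain exponentially many bits. The closest work there is on separations: Santha \cite{San89} separated $\cc{AM}$ from $\Sigma_2\cc{P}$ relative to an oracle, and Fortnow and Yamakami \cite{FY96} separated $\Int{2}$ from $\cc{P}^{\NP}$ relative to a generic oracle. We are not aware of an earlier relativized failure of a time hierarchy, or of completeness, for the classes treated here.

\subsection{Our Results}

Write $\IT{d}[t]=\Sigma_d\cc{TIME}[t]\cap\Pi_d\cc{TIME}[t]$, and let $T^{(i)}$ be the $i$-fold iterate of a function $T$. Our first theorem is a complete collapse, at every level from the second upward.

\begin{maintheorem}\label{thm:1}
Let $d\ge2$. Let $T(n)\ge n^2$ be nondecreasing and time constructible, with $T^{(i)}(n)\le 2^{n^{o(1)}}$ for every fixed $i$. Then relative to some oracle,
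\[
\IT{d}[T(n)]=\IT{d}[n].
\]
In particular, there is an oracle relative to which $\Int{d}=\IT{d}[n]$.
\end{maintheorem}

The second statement follows by taking $T(n)=n^{2+\lceil\log n\rceil}$. The growth condition is essentially the best possible: if some iterate of $T$ is eventually at least $2^{n^\varepsilon}$, the two classes differ relative to every oracle (Remark~\ref{rem:opt}).

Next we turn to the two classes named in the question of \cite{GLV}.

\begin{maintheorem}\label{thm:2}
Let $g$ be nondecreasing and time constructible, with $n\le g(n)\le2^{o(n)}$. There are a time-constructible $t$, with $n\le t(n)\le O(n\,g(n))$, and an oracle relative to which
\[
\IT{2}[g(t(n))]\subseteq\ZT[t(n)].
\]
In particular, for every $k$ there are a polynomially bounded, time-constructible $t$ and an oracle relative to which $\ZT[t^k]=\ZT[t]$.
\end{maintheorem}

\begin{maincorollary}\label{cor:3}
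Relative to the oracle of Theorem~\ref{thm:2} for $g(n)=n^{2+\lceil\log n\rceil}$, no language in $\Int{2}$ is polynomial-time Turing-hard for $\ZPPNP$. Hence $\ZPPNP$ has no Turing-complete language, and $\NP\not\subseteq\cc{P/poly}$.
\end{maincorollary}

So assuming $\NP\not\subseteq\cc{P/poly}$ does not remove the barrier for $\ZPPNP$.

\begin{maintheorem}\label{thm:4}
For every $1\le c<3/2$ there are a time-constructible $t(n)=2^{\Theta(n)}$ and an oracle relative to which
\[
\Ott[t]=\Stt[t]=\Stt[t^c]=\IT{2}[t^c].
\]
\end{maintheorem}

Theorem~2 of \cite{GLV} states the separation $\Ott[t]\subsetneq\Ott[t^{1+\varepsilon}]$ for every time-constructible $t$. Its proof goes through circuit size, which gives no information above $2^n$. Theorem~\ref{thm:4} shows that a relativizing proof does need some restriction on $t$. It does not affect their hierarchy for the bounds $t=n^k$.

\begin{maintheorem}\label{thm:5}
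Relative to some oracle, there is a language in $\cc{coNP}\setminus\Ot$ with at most one string of each length.
\end{maintheorem}

Since $\cc{coNP}\subseteq\St$ and $\cc{coONP}\subseteq\Ot$, both questions on sparsity have a negative answer relative to this oracle.

\paragraph{What we do not prove.} These are oracle results, and they do not decide the unrelativized questions. In Theorems~\ref{thm:2} and~\ref{thm:4}, $t$ is a step function. They rule out relativizing hierarchy theorems that hold for all time-constructible bounds, but they do not collapse $\ZPPNP$ or $\St$ to linear time. Only Theorem~\ref{thm:1} gives a collapse of that strength.

\subsection{Proof Overview}

In each collapse, the oracle records the answers of slow machines in \emph{gadgets} that a fast machine can read. A slow machine can inspect its own gadget. We must therefore fix its answer while the gadget is still able to record either value. If the machine breaks its promise along the way, we make the violation permanent and never encode it again.

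\paragraph{Collapse to linear time.} The gadgets are formulas of depth $d$. After $d-1$ random projections, each becomes an OR of \emph{hidden variables}, while every $\Sigma_d$ computation becomes a narrow DNF in those variables. This gives short certificates. The remaining difficulty is that a machine may keep its promise only when other machines are correctly encoded on \emph{longer} inputs, and those encodings depend on its own gadget. We build the longer encodings tentatively, extract a certificate, and keep only what the certificate depends on. Handling input lengths in dyadic batches keeps this dependency closure small.

\paragraph{Zero-error and symmetric time.} Here we use a one-sided switching lemma. After the oracle is randomly thinned, a valid $\Sigma_2$ witness survives every further deletion that spares a small protected set. For $\ZT$, we delete one side of a gadget and read it by sampling. For $\Stt$, the two sides are the rows and columns of a random matrix. The protected set is so small that we can still complete it to a win for either player.

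\section{Preliminaries}

\subsection{Complexity Classes}

All classes are relative to the oracle $A$ under discussion. The query tape is erased after each query, so a query of length $w$ costs at least $w$ steps. Logarithms are in base $2$.

A \emph{$\Sigma_d$ machine} with time bound $t$ consists of $d$ alternating quantifiers over strings of length $O(t)$, the first existential, followed by a deterministic $O(t)$-time oracle predicate. A \emph{pair} $(M^0,M^1)$ of such machines is \emph{total on $x$} if exactly one of them, say $M^b$, accepts $x$. We then call $b$ its \emph{answer}. The languages of $\IT{d}[t]$ are those decided by pairs that are total on all inputs.

\begin{definition}
$L\in\Stt[t]$ if there is an $O(t)$-time predicate $P(x,y,z)$, with $y,z$ of length $O(t)$, such that:
\begin{enumerate}
\item if $x\in L$, then some $y$ has $P(x,y,z)=1$ for all $z$;
\item if $x\notin L$, then some $z$ has $P(x,y,z)=0$ for all $y$.
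\end{enumerate}
$L\in\Ott[t]$ if, moreover, the winning $y$ and $z$ can be chosen to depend only on $|x|$.
\end{definition}

\begin{definition}
$L\in\ZT[t]$ if some probabilistic $O(t)$-time machine always outputs either $L(x)$ or ``?'', the latter with probability at most $1/2$. The machine has access to the complete set of triples $(N,y,1^s)$ such that the nondeterministic machine $N^A$ accepts $y$ within $s$ steps.
\end{definition}

Clearly $\Ott[t]\subseteq\Stt[t]\subseteq\IT{2}[t]$. Also $\ZT[t]\subseteq\IT{2}[t^{O(1)}]$: guess the coins, the oracle answers and witnesses for the positive answers, and check the negative answers universally.

\subsection{Switching Lemmas}

Both lemmas below use Razborov's encoding proof \cite{Raz95} of H\aa stad's switching lemma \cite{Has86}. The first is a variant of the block restrictions of \cite{Has86} and the random projections of \cite{RST15}. We prove both in the form we need.

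\begin{definition}
Let the variables be partitioned into blocks, and give each block $B$ a rate $\delta_B>0$. A \emph{random projection} $\rho$ \emph{marks} each variable of $B$ with probability $\delta_B$. It makes $B$ \emph{live} with probability $\delta_B$, and \emph{dead} otherwise. All choices are independent. Unmarked variables become $0$, marked variables of dead blocks become $1$, and all marked variables of a live block $B$ become a single new variable $z_B$.
\end{definition}

\begin{lemma}\label{lem:proj}
Let $F$ be a DNF or CNF of width $k$, and let all rates be at most $1/(16k)$. The probability that $F|_\rho$ has decision-tree depth at least $s$ is at most $2^{1-s}$.
\end{lemma}

\begin{proof}
By negation, assume $F$ is a DNF. Consider the tree that repeatedly takes the first term that is not identically $0$, given $\rho$ and the answers so far, and queries all its remaining variables. If the depth is at least $s$, fix a path of that depth. Let $T_1,\dots,T_r$ be its first terms and $Q_1,\dots,Q_r$ the sets of blocks they query, where $r$ is least with $\sum_i|Q_i|\ge s$.

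For $B\in Q_i$, the marked variables of $B$ that occur in $T_i$ all have the same sign. If the sign is positive, make $B$ dead and record one of these variables. If it is negative, unmark and record all of them. Call the result $\rho'$, and let $m\ge s$ be the number of recorded variables. Each recorded variable corresponds to one change, so $\Pr[\rho]\le(8k)^{-m}\Pr[\rho']$.

For each recorded variable, write down its index in its term, the path's answer for its block, and whether it is the last one recorded for that term. There are at most $(4k)^m$ such codes. We claim that $\rho'$ and the code determine $\rho$.

Suppose we have undone the changes on $Q_1,\dots,Q_{i-1}$ and substituted the path's answers for those blocks. Then every literal of $T_i$ is the constant $1$. Conversely, suppose every literal of a term $T$ is the constant $1$. Then $T$ is satisfiable under $\rho$ and those answers: set each remaining $z_B$ to $1$ if $B$ was made dead, and to $0$ otherwise. Hence $T$ does not precede $T_i$. This identifies $T_i$, and the code lets us undo the changes on $Q_i$.

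The probability in question is therefore at most $\sum_{m\ge s}(4k)^m(8k)^{-m}=2^{1-s}$.
\end{proof}

In the next lemma we identify an assignment with the set of variables it sets to $1$.

\begin{lemma}[One-sided switching]\label{lem:one}
Let $F$ be a CNF of width $q$ over a finite set $D$. Let $R\subseteq D$ contain each element independently with probability $p\le1/(8q)$, and let $s\ge1$. Except with probability $2(4pq)^s$, the following holds: if $R$ satisfies $F$, then there is $V\subseteq R$ with $|V|\le qs$ such that every $S$ with $V\subseteq S\subseteq R$ satisfies $F$.
\end{lemma}

\begin{proof}
Delete tautological clauses. The \emph{body} of a clause is its set of negated variables, and its \emph{head} is its set of positive variables. A set violates the clause exactly when it contains the body and misses the head.

Suppose $R$ satisfies $F$, and let $V_0=\emptyset$. At step $i$, let $C_i$ be the first clause whose body lies in $R$ and whose head misses $V_{i-1}$. Let $H_i$ be the intersection of its head with $R$, which is nonempty. Obtain $V_i$ by adding $H_i$ and the body of $C_i$ to $V_{i-1}$. If the process stops before completing $s$ steps, the last $V_i$ is as required.

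Otherwise the sets $H_1,\dots,H_s$ are disjoint. Put $R_i=R\setminus(H_i\cup\dots\cup H_s)$. Then $R_i$ contains $V_{i-1}$ and the body of $C_i$, and it misses the head of $C_i$. So $R_i$ violates $C_i$. Any clause violated by $R_i$ has its body in $R$ and its head outside $V_{i-1}$. Hence $C_i$ is the first clause violated by $R_i$.

Let $m=\sum_i|H_i|\ge s$. We can now recover $R_2,R_3,\dots$ and finally $R$ from $R_1$, given the index of each deleted element in its clause and a bit marking the end of each $H_i$. There are at most $(2q)^m$ such codes, and $\Pr[R]\le(2p)^m\Pr[R_1]$. The failure probability is at most $\sum_{m\ge s}(4pq)^m\le2(4pq)^s$.
\end{proof}

\section{Collapse to Linear Time}

In this section we prove Theorem~\ref{thm:1}. Fix $d$ and $T$, and enumerate all pairs of $\Sigma_d$ machines with a clock of the form $e\cdot T(n)$.

\subsection{Hiding the Gadgets}

Let $|x|=m$, $j\le m$ and $b\in\bit$. Reserve oracle strings $\langle j,x,b,y_1,\dots,y_d\rangle$, where $y_i\in\bit^{8m}$, each of length between $m$ and $O(m)$. All other strings are outside the oracle. \emph{Side $b$ of gadget $(j,x)$} is the formula
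\[
\Phi(j,x,b)\;=\;\exists y_1\,\neg\exists y_2\,\neg\exists y_3\cdots\neg\exists y_d\;\big[\langle j,x,b,y_1,\dots,y_d\rangle\in A\big].
\]
For fixed $j$ and $b$, this is a $\Sigma_d\cc{TIME}[n]$ predicate of $x$.

\begin{lemma}\label{lem:lift}
There are a function $K(n)=T(n)^{O(1)}$, a set of \emph{hidden variables}, and a map $B\mapsto A(B)$ from their assignments to oracles, with the following properties. Each hidden variable belongs to one side of one gadget, and each side has finitely many.
\begin{enumerate}
\item For all sufficiently long $x$ and all $j\le|x|$, each side of gadget $(j,x)$ has at least $2^{6|x|}$ hidden variables. Under $A(B)$, the formula $\Phi(j,x,b)$ equals the OR of the variables on side $b$.
\item For each $\Sigma_d$ machine with time bound $T$ and all sufficiently long $x$, acceptance of $x$ under $A(B)$ is a DNF in $B$ of width at most $K(|x|)$. It only involves gadgets $(j,x')$ with $|x'|\le K(|x|)$.
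\end{enumerate}
\end{lemma}

\begin{proof}
View each side as a tree of OR gates, with a negation between consecutive levels. Apply $d-1$ rounds of random projection. In each round the blocks are the inputs of the current bottom gates, and gadgets with $|x|=m$ use the rate $2^{-m}$. After a round, replace each $z_B$ by its negation. The hidden variables are those left after the last round.

Suppose every bottom gate has a marked input. Then a negated bottom gate becomes $0$ if it is dead, and becomes a single variable if it is live. So the formula keeps its shape and loses one level.

For fixed $m$ there are $2^{O(m)}$ gates. By Chernoff bounds, except with probability $\exp(-2^{\Omega(m)})$, in every round each bottom gate has a marked input and each gate above it keeps at least $2^{7m-1}$ live children. By the Borel--Cantelli lemma, property~1 holds almost surely.

For property~2, fix a machine and a large input length $n$. Then $k_0=T(n)^2$ bounds its running time and the lengths of its quantified strings. We show that after round $i$, fixing the input and the outer $d-i$ quantified strings leaves a decision tree of depth $k_i=k_{i-1}^{O(1)}$. The implied constants depend only on $d$. For $i=0$ this is the deterministic predicate.

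Before round $i$, each of these predicates is a DNF or CNF of width $k_{i-1}$. Call a gadget $(j,x')$ \emph{short} if $2^{|x'|}<16k_{i-1}$. The short gadgets have at most $v=k_{i-1}^{O(1)}$ variables in total. For each assignment to these variables, apply Lemma~\ref{lem:proj} to the other gadgets, with $s=v+dk_0+2n+1$. There are at most $2^{n+dk_0+v}$ formulas, so all applications succeed except with probability $2^{-n}$. The new tree first queries the projected variables of the short gadgets, and then runs the appropriate tree of depth less than $s$. Thus we may take $k_i=v+s$.

After $d-1$ rounds, only the outer existential quantifier remains. This gives a DNF of width $k_{d-1}$, and we let $K(n)$ be a fixed power of $T(n)$ bounding $k_{d-1}$. By Borel--Cantelli, almost surely this holds for each of the countably many machines at all large $n$. Fix an outcome with both properties.
\end{proof}

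\subsection{Encoding the Answers}

It remains to choose $B$. A \emph{certificate for $(j,x,b)$} is a term of the DNF for machine $M^b$ of pair $j$ on input $x$, viewed as a partial assignment. All partial assignments below are finite. We write $[\sigma]$ for the completion of $\sigma$ by zeros.

Let $n_s=2^s$. \emph{Batch $s$} consists of the inputs with $n_s\le|x|<n_{s+1}$, together with their gadgets and hidden variables. It has fewer than $2^{2n_s}$ inputs.

We consider the pairs in order, and accept or reject each one. An accepted pair $j$ comes with a starting batch $s_j$ and a partial assignment $\sigma_j$. For a list $\J$ of accepted pairs, a gadget $(j,x)$ is \emph{covered} if $j\in\J$ and $x$ lies in a batch $s\ge s_j$. We write $\J_{<j}$ for the list of pairs accepted before $j$.

\begin{definition}
A partial assignment $\sigma$ is \emph{$(\J,s)$-legal} if:
\begin{enumerate}
\item[(a)] whenever $\sigma$ has a $1$ on side $b$ of a covered gadget $(j,x)$, it contains a certificate for $(j,x,b)$;
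\item[(b)] $\sigma$ has a $1$ in every covered gadget in batches up to $s$;
\item[(c)] $\sigma$ assigns at most $2^{4n_s}$ variables in batches after $s$.
\end{enumerate}
\end{definition}

\begin{definition}
Pair $j$ is \emph{safe} if it is total on $x$ under $A([\tau])$ whenever $s\ge s_j$, the assignment $\tau\supseteq\sigma_j$ is $(\J_{<j},s)$-legal, $|x|\ge n_{s_j}$, and $K(|x|)<n_{s+1}$.
\end{definition}

Only safe pairs will be accepted, and the numbers $s_j$ will increase with $j$. We also require $s_j$ to be large. Put
\[
K'(n)=K(2n),\qquad L=K'^{(j+1)}(n_s),\qquad N=(1+j\log L)^j .
\]
For fixed $j$, the hypothesis on $T$ gives $\log L=n_s^{o(1)}$, and hence $N=n_s^{o(1)}$. So we may require that for all $s\ge s_j$,
\begin{equation}\label{eq:size}
L^{N+2}\le2^{n_s},\qquad j\le n_s,\qquad n_s\ge 8,
\end{equation}
and that both parts of Lemma~\ref{lem:lift} apply to pair $j$ in batch $s$.

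\begin{lemma}\label{lem:extend}
Let $\J$ be an initial segment of the accepted pairs. Suppose $\sigma$ is $(\J,s-1)$-legal and extends $\sigma_j$ for all $j\in\J$. Then $\sigma$ has a $(\J,s)$-legal extension whose new $1$'s all lie in gadgets covered by $\J$.
\end{lemma}

\begin{proof}
We use induction on $|\J|$; the empty list is trivial. For each $j\in\J$ with $s_j\le s$, in increasing order, run the following procedure. We check below that the current $\sigma$ is $(\J_{<j},s)$-legal when it starts.

\medskip\noindent$\textsc{Step}(j,s)$:
\begin{enumerate}
\item \emph{Look ahead.} Let $s^*$ be least with $K(n_{s+1})<n_{s^*+1}$. Apply the present construction for $\J_{<j}$ repeatedly to a copy of $\sigma$, obtaining a $(\J_{<j},s^*)$-legal $\tau\supseteq\sigma$.
\item \emph{Choose certificates.} Consider each $x$ in batch $s$ whose gadget $(j,x)$ has no $1$ in $\sigma$. By safety, pair $j$ has an answer $b_x$ on $x$ under $A([\tau])$. Choose a certificate $\gamma_x\subseteq[\tau]$ for $(j,x,b_x)$.
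\item \emph{Keep their dependencies.} Start with $\beta_x=\gamma_x$. Whenever $\beta_x$ contains a $1$ of $\tau\setminus\sigma$, add the certificate recorded with that $1$. Add all the resulting $\beta_x$ to $\sigma$, and discard the rest of $\tau$.
\item \emph{Encode.} For each such $x$, set an unassigned variable on side $b_x$ of gadget $(j,x)$ to $1$, and record $\gamma_x$ with it.
\end{enumerate}

The sets $\beta_x$ are consistent with each other and with $\sigma$, since all lie in $[\tau]$. Items 3 and 4 preserve (a), and item 4 establishes (b) for pair $j$ in batch $s$. It remains to bound the number of assigned variables.

The recursion has depth at most $j$, and each level of it replaces $n_s$ by at most $K'(n_s)$. So every certificate that arises has size at most $L$, and each \textsc{Step} directly calls at most $j\log L$ others. Hence at most $N$ calls to \textsc{Step} occur in total. Every $1$ in a recorded certificate was either present at the outset or created by a call that ended earlier than the call recording it. Dependency chains in item 3 therefore have length at most $N$. By \eqref{eq:size},
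\[
|\beta_x|\le L+L^2+\dots+L^{N+1}\le2^{n_s}.
\]

Initially at most $2^{4n_{s-1}}=2^{2n_s}$ variables were assigned in batches $s$ and later. At most $n_s$ pairs are processed, so this number always stays below
\[
2^{2n_s}+n_s\,2^{2n_s}(2^{n_s}+1)\le2^{4n_s}.
\]
This proves (c), and with it the legality needed at the start of each \textsc{Step}. Each side of a gadget in batch $s$ has at least $2^{6n_s}$ variables, so the unassigned variable required in item 4 exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Start with the empty assignment and the empty list. When pair $j$ is considered, the current $\sigma$ is $(\J_{<j},s)$-legal for some $s$. Choose $s_j>s+1$ large as above, and beyond every batch in which $\sigma$ has a $1$. By Lemma~\ref{lem:extend}, extend $\sigma$ to a $(\J_{<j},s_j-1)$-legal $\sigma_j$. This places no new $1$ in a gadget of pair $j$.

If pair $j$ is safe, accept it and continue from $\sigma_j$, which is legal for the longer list as well.

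Otherwise, reject it and take $\tau$, $s$ and $x$ witnessing that it is not safe. Continue from $\tau$, after assigning $0$ to all unassigned variables in batches up to $s$. This preserves legality. Both DNFs for $x$ involve only these batches, so pair $j$ is not total on $x$ under any later extension.

Let $B$ be the union of these assignments, completed by zeros, and let $A=A(B)$. Suppose pair $j$ is total on all inputs under $A$. Then it was accepted. For every long enough $x$, gadget $(j,x)$ contains a $1$, and every $1$ on side $b$ comes with a certificate that $M^b$ accepts $x$. By totality, only the side of the correct answer contains a $1$. So $\Phi(j,x,1)$ defines the language of the pair and $\Phi(j,x,0)$ defines its complement, apart from finitely many inputs. The language is therefore in $\IT{d}[n]$.
\end{proof}

\begin{remark}\label{rem:opt}
By padding, $\IT{d}[T]=\IT{d}[n]$ implies $\IT{d}[T^{(i)}]=\IT{d}[n]$ for every $i$. Suppose one iterate of $T$ is eventually at least $2^{n^\varepsilon}$. Then a further iterate exceeds $2^{n^3}$. Since $\IT{d}[n]\subseteq\cc{TIME}[2^{O(n)}]$, the collapse would contradict the deterministic time hierarchy. This is the argument of \cite{KV87}, and it holds relative to every oracle.
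\end{remark}

\section{Zero-Error Time \& Symmetric Time}

We first give a general encoding lemma for pairs of $\Sigma_2$ machines. We then apply it with two different gadgets.

\subsection{Encoding by Deletion}

Split the inputs into finite \emph{levels} $X_1,X_2,\dots$. Level $\ell$ has integer parameters $w_\ell,k_\ell,J_\ell$, where $w_\ell$ is increasing and $J_\ell\to\infty$. We omit the subscript when the level is clear, and put
\[
G=|X_\ell|,\qquad \Pi=9J^2Gk^2/w^2 .
\]
Assume that for all large $\ell$,
\begin{equation}\label{eq:par}
w\le k<w_{\ell+1},\qquad J\log(4k)\le w/4,\qquad |x|=O(w)\text{ for }x\in X_\ell .
\end{equation}

A \emph{position} of level $\ell$ is a string $\langle\ell,j,x,b,y,u\rangle$ of length between $w$ and $O(w)$. Here $j\le J$, $x\in X_\ell$, $b\in\bit$ and $y,u\in\bit^w$. We call $b$ its \emph{side} and $y$ its \emph{name}. The positions with given $j$ form \emph{region $j$}. Those with given $(j,x)$ form a \emph{gadget}, and those with given $(j,x,b,y)$ form a \emph{block}. Outside the positions, the oracle may be fixed in advance in any way.

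An application specifies when a subset of a gadget \emph{encodes} a bit. The specification must be \emph{flexible} at all large levels. This means that whenever $R$ meets every block of the gadget and $P\subseteq R$ has size at most $\Pi$, each of the two bits is encoded by some $S$ with $P\subseteq S\subseteq R$.

\begin{lemma}\label{lem:level}
For every flexible encoding there is an oracle $A$ with the following property. Suppose a pair of $\Sigma_2$ machines is total on all inputs under $A$. Suppose also that on $X_\ell$ its running time and quantifier lengths are at most $k_\ell$, for all large $\ell$. Then there is an index $j$ such that, for all but finitely many $x$, the part of $A$ in gadget $(j,x)$ encodes the answer of the pair on $x$.
\end{lemma}

\begin{proof}
Enumerate the pairs so that each appears at infinitely many indices. On $X_\ell$, cut off their running times and quantifier lengths at $k_\ell$. By \eqref{eq:par}, they then cannot query positions of later levels.

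We build the levels in order, leaving finitely many small levels empty. At level $\ell$, let $R$ initially contain all its positions, none of them \emph{protected}. Put
\[
p=2^{-w/(2J)},\qquad q=\lfloor k/w\rfloor,\qquad h=G(k+2),\qquad s=\lceil4J(h+3)/w\rceil .
\]
For $j=1,\dots,J$, skipping indices discarded at earlier levels, do the following.

\emph{Thin.} Let $D$ be the set of unprotected positions of $R$ in regions $j,\dots,J$. Regard the rest of the current oracle as fixed. Choose, for each $x\in X_\ell$, one machine of pair $j$ and one existential string. There are at most $2^h$ such choices. For each choice, the statement that all the chosen strings are accepting witnesses is a CNF over $D$. Its width is at most $q$, because each query to a position costs at least $w$ steps.

Keep each element of $D$ independently with probability $p$, and delete the others from $R$. By \eqref{eq:par}, $4pq\le2^{-w/(4J)}\le1/2$. So the conclusion of Lemma~\ref{lem:one} holds for all these CNFs, except with probability at most
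\[
2^{h+1}\cdot2^{-sw/(4J)}\le1/4 .
\]

We also maintain that each block in regions $j,\dots,J$ keeps at least $(p/2)^j2^w$ positions. Its expected size after thinning is at least $2^{w/2-J}\ge2^{3w/8}$, and there are $2^{O(w)}$ blocks. By a Chernoff bound, this invariant fails with probability $o(1)$. Fix an outcome for which both requirements hold.

\emph{Test.} If pair $j$ is now not total on some $x\in X_\ell$, discard the index $j$ and finish the level with the current $R$.

\emph{Protect and encode.} Otherwise choose an accepting witness for every $x\in X_\ell$. Protect the set $V$ that Lemma~\ref{lem:one} gives for the corresponding CNF. Since $s\le9JGk/w$, at most $Jqs\le\Pi$ positions are ever protected at this level. By flexibility, we can delete unprotected positions of region $j$ so that each gadget $(j,x)$ encodes the answer on $x$.

This completes the construction. After witnesses are chosen for pair $j$, all further changes at the level delete elements of $D\setminus V$. So the witnesses remain accepting under the final oracle. Likewise, a discarded index remains non-total under the final oracle.

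Now take a pair as in the statement. Choose an index $j$ for it so large that it is only considered at levels where the cutoff has no effect. This index is never discarded. Each smaller index is discarded at most once, so only finitely many levels finish before reaching $j$. At all other levels, the gadgets of region $j$ encode the pair's answers.
\end{proof}

\subsection{Zero-Error Time with an $\NP$ Oracle}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $n_1=2$ and $n_{\ell+1}=n_\ell\,g(n_\ell)$. Let $t(n)$ be the least $n_\ell\ge n$. This function is time constructible, and $t(n)\le n\,g(n)$ for $n>2$.

Let $X_\ell$ consist of the inputs with $t(|x|)=n_\ell$. Put $w=4n_\ell$ and $k=4J\,g(n_\ell)$. Since $\log g(n)=o(n)$, we can let $J\to\infty$ so slowly that $J\log(4k)\le n_\ell$ for large $\ell$. Then \eqref{eq:par} holds, and $\Pi\le2^{n_\ell+o(n_\ell)}\le2^w/2$.

Say that a set encodes $b$ if it meets every block on side $b$ and at most half the blocks on side $1-b$. This is flexible: delete all unprotected positions on side $1-b$. Let $A$ be the oracle of Lemma~\ref{lem:level}. The lemma applies to every language in $\IT{2}[g(t)]$.

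To read gadget $(j,x)$, choose a uniform name $y$. With two $\NP$ queries of length $O(w)$, ask whether $A$ meets the blocks $(j,x,0,y)$ and $(j,x,1,y)$. If it meets exactly one, output that side, and otherwise output ``?''. This takes time $O(t)$, never errs, and gives an answer with probability at least $1/2$.

For the last statement of the theorem, use $\ZT[t^k]\subseteq\IT{2}[t^{O(k)}]$ and take $g$ to be a large enough polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
Let $H\in\Int{2}$. Define a language $E$ as follows. Reject $x$ unless its length $n$ is one of the numbers $n_\ell$. Otherwise parse $x$ as a padded description of a deterministic machine. Simulate that machine on $x$ with oracle $A\oplus H$ for $n^{\lceil\log\log n\rceil}$ steps, and give the opposite answer. Then $E\notin\cc{P}^{A\oplus H}$.

Guessing the answers of $H$ together with their $\Sigma_2$ witnesses shows that $E\in\IT{2}[n^{O(\log\log n)}]$. Hence $E\in\ZT[t]$ by Theorem~\ref{thm:2}. Since $t(n)=n$ at every length where $E$ has strings, $E\in\ZPPNP$. So $H$ is not Turing-hard for $\ZPPNP$.

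Finally, suppose $\NP\subseteq\cc{P/poly}$ held relative to $A$. The relativizing collapse of \cite{KW98} would give $\Sigma_2\cc{P}=\ZPPNP$. A $\Sigma_2\cc{P}$-complete language would then contradict the first part.
\end{proof}

\subsection{Symmetric Time}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Fix an integer $a\ge4/(3-2c)$. Let $n_\ell=2^\ell$, and let $X_\ell$ consist of the inputs with $n_{\ell-1}<|x|\le n_\ell$. On this level put
\[
t=2^{(a+1)n_\ell},\qquad w=2^{an_\ell},\qquad J=\ell,\qquad k=\ell\lceil t^c\rceil .
\]
Since $c(a+1)<2a$, condition \eqref{eq:par} holds. Since $1+2c(a+1)<3a$, for large $\ell$ we have
\[
\Pi\le\ell^{O(1)}\,2^{(1+2c(a+1)-2a)n_\ell}\le w/2 .
\]

For each large level, choose a Boolean matrix $U$ with rows and columns indexed by $\bit^w$, satisfying two properties. For any set of at most $w/2$ columns, some row is $1$ on all of them. For any set of at most $w/2$ rows, some column is $0$ on all of them. As in Erd\H{o}s's argument for tournaments \cite{Erd63}, a random matrix works: it fails with probability at most $2(2^w+1)^{w/2}\exp(-2^{w/2})<1$. Store $U$ in advance in the oracle, on strings of length $O(w)$ that are not positions.

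Regard names on side $1$ as rows and names on side $0$ as columns. A set $S$ encodes $1$ if it has a position on side $1$ whose name $y$ satisfies $U(y,z)=1$ for every name $z$ that occurs in $S$ on side $0$. Symmetrically, $S$ encodes $0$ if it has a position on side $0$ whose name $z$ satisfies $U(y,z)=0$ for every name $y$ that occurs in $S$ on side $1$.

This encoding is flexible. To encode $1$, choose a row that is $1$ on all protected columns. Keep one position with that name on side $1$, keep the protected positions, and delete the rest. Encoding $0$ is symmetric. Let $A$ be the oracle of Lemma~\ref{lem:level}. The lemma applies to every language in $\IT{2}[t^c]$.

To read gadget $(j,x)$, the YES-prover sends a position on side $1$ and the NO-prover sends a position on side $0$. The verifier rejects if the first is not in $A$. Otherwise it accepts if the second is not in $A$. If both are in $A$, it outputs the entry of $U$ at their names. The prover for the encoded bit has a message that wins against every reply, and the verifier runs in time $O(w)$.

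To make the protocol oblivious, each prover concatenates its messages for all $2^n$ inputs of length $n$, using any message where it has no winning one. The verifier uses the entries for $x$. The lengths and the running time are $O(2^nw)\le O(t)$. Thus $\IT{2}[t^c]\subseteq\Ott[t]$, and the remaining inclusions are immediate.
\end{proof}

\section{Sparsity}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
Define
\[
L^A=\{x: xu\notin A\text{ for all }u\in\bit^{|x|}\},
\]
which is in $\cc{coNP}$ relative to $A$. Start with $A=\bit^*$. We defeat the polynomial-time verifiers one at a time. For each we use a fresh length $n$, larger than all earlier running times. Let $P$ be the current verifier, and let $k=\mathrm{poly}(n)$ bound its running time and its certificate lengths.

For each NO-certificate $z$, the statement ``$P(x,y,z)=0$ for all $x\in\bit^n$ and all $y$'' is a CNF of width $k$ in the oracle strings of length $2n$. Keep each of these strings independently with probability $2^{-n/2}$, and apply Lemma~\ref{lem:one} with $s=k+4$. For large $n$, there is an outcome for which the lemma's conclusion holds for every $z$, and in which every $x$ keeps some extension $xu$. Fix this outcome, so that $L^A$ has no string of length $n$.

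If no $z$ satisfies its CNF, then $P$ has no oblivious NO-certificate at length $n$, and it is defeated.

Otherwise, fix such a $z$ and its set $V$. As $|V|\le k(k+4)<2^n$, some $x$ has no extension in $V$. Delete all strings $xu$ with $|u|=n$. Now $x\in L^A$, but $P(x,y,z)=0$ still holds for every $y$. Again $P$ is defeated.

Later stages change only strings too long for $P$ to query at this length. Each stage adds at most one string to $L^A$.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Is there an oracle relative to which $\ZPPNP=\ZT[n]$? In Theorem~\ref{thm:2}, the steps of $t$ hide later gadgets from earlier machines. Removing them seems to require a look-ahead as in Lemma~\ref{lem:extend}, for gadgets that can be read by sampling.
\item Can the exponent in Theorem~\ref{thm:4} be made arbitrarily large? Alternatively, does every promise-$\St$ problem extend to a language in $\St$? The latter would give a hierarchy for $\Stt$. It would also give $\cc{P}^{\cc{pr}\St}=\St$, which is open \cite{CR11,HV26}.
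\item Do these barriers extend to algebrizing proofs?
\end{itemize}

\end{document}
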